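\documentclass[twoside,12pt]{amsart}
\usepackage{amsmath,amssymb,bbm}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\renewcommand{\k}{\mathbbm{k}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
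\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rank}{rank}

\title[Simple modules for truncated current Lie algebras]{Simple modules for truncated current Lie algebras with arbitrary $p$-character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be the Lie algebra of a connected reductive group over an algebraically closed field of characteristic $p$, and let $\g_m=\g[t]/(t^{m+1})$. We prove the second Kac--Weisfeiler conjecture for $\g_m$, for all $m$ and all $p$-characters, whenever $p$ is good. This was previously known for $p>(m+1)\dim\g$. We also show that the conjecture is false for a symplectic group in characteristic $2$.

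Under the standard hypotheses we show that the Kac--Weisfeiler bound is always attained, and we put the simple modules with any given $p$-character in bijection with those of a reduced enveloping algebra of a reductive Lie algebra. For $\g=\gl_n$ this classifies all simple $\g_m$-modules. Finally, for $m\ge 1$ we determine the blocks and the Cartan invariants of every reduced enveloping algebra of $\g_m$.
\end{abstract}

\maketitle

\section{Introduction}

The orbit method predicts that the size of an irreducible representation is governed by a coadjoint orbit. In positive characteristic the prediction takes an arithmetic form. Let $\h$ be a finite dimensional restricted Lie algebra over an algebraically closed field $\k$ of characteristic $p>0$. For $\chi\in\h^*$ let $U_\chi(\h)$ be the reduced enveloping algebra, let $\h^\chi$ be the coadjoint stabiliser, and put
$$d(\chi)=\tfrac12(\dim\h-\dim\h^\chi).$$
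We say that {\it KW2 holds for $\h$} if, for every $\chi$, the dimension of every $U_\chi(\h)$-module is divisible by $p^{d(\chi)}$. For reductive groups this is the second conjecture of Kac and Weisfeiler \cite{KW}. Under the standard hypotheses it was proven by Premet \cite{Pr}, and Premet--Topley \cite{PT} showed that a module of dimension $p^{d(\chi)}$ always exists. Kac \cite{Kac} proposed that KW2 should hold for the Lie algebra of any algebraic group.\vspace{4pt}

Chaffe and Topley \cite{CT} took up this question for the truncated current algebras $\g_m=\g[t]/(t^{m+1})$, where $\g$ is the Lie algebra of a standard reductive group. They obtained the divisibility for homogeneous, semisimple and regular $p$-characters, and for all $p$-characters when $\g=\fsl_2$. They also classified the simple modules for homogeneous $p$-characters of standard Levi type, and studied the Cartan invariants for $\chi=0$.\vspace{4pt}

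The closest work to ours is a recent paper of Shi \cite{Sh}, who reduces the classification of simple $\h$-modules to the reductive case for every restricted Lie algebra with $\dim\h<p$. As a consequence KW2 holds for $\g_m$, and the bound is attained, when $p>(m+1)\dim\g$ \cite[Theorem~6.5]{Sh}. Shi also shows that Kac's conjecture is false in general \cite[Example~6.7]{Sh}. The method depends on the fact that, when $\dim\h<p$, the $p$-mapping can be modified so as to vanish on the nilradical. For fixed $p$ it applies to only finitely many $m$.\vspace{4pt}

The aim of this paper is to treat all $m$ and all $p$-characters, with no bound on $p$ in terms of $m$ or $\dim\g$.

\begin{Theorem*}
Let $G$ be a connected reductive group over $\k$, let $\g=\Lie(G)$, let $m\ge0$ and let $\chi\in\g_m^*$.
\begin{enumerate}
\setlength{\itemsep}{3pt}
\item If $p$ is good for $G$ then $p^{d(\chi)}$ divides the dimension of every $U_\chi(\g_m)$-module.
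\item If $G$ is standard then there are a standard reductive Lie algebra $\fl$, a form $\psi\in\fl^*$ and an exact functor from $U_\psi(\fl)$-modules to $U_\chi(\g_m)$-modules, which is bijective on isomorphism classes of simple modules and multiplies dimensions by $p^{d(\chi)-d(\psi)}$. Moreover $U_\chi(\g_m)$ has a module of dimension $p^{d(\chi)}$.
\item If $G$ is standard and $m\ge1$ then $U_\chi(\g_m)$ has $p^z$ blocks, where $z$ is the dimension of the centre of a Levi subalgebra attached to $\chi$. For simple modules $M,M'$ in the same block, with projective covers $P(M),P(M')$, we have
$$[P(M):M']=p^{\,z-\dim\g_m}\dim P(M)\,\dim P(M').$$
\item The hypothesis on $p$ in (1) cannot be removed. If $p=2$ then there is an $n$ such that KW2 fails for $(\fsp_{2n})_m$ for all $m\ge1$.
\end{enumerate}
\end{Theorem*}

Part (2) has the same shape as \cite[Theorem~B]{Sh}. Like Shi, we use repeated induction from stabilisers followed by a Heisenberg step, in the manner of \cite{KW} and of Duflo's Mackey theory \cite{Du}. In small characteristic there are three obstacles. The eigenvalue of an ideal on a module is not the restriction of the $p$-character, and the two may have different stabilisers. Stabilisers need not be smooth. Lastly, the process need not end at a standard reductive Lie algebra. We overcome all three by using only those subgroups and ideals which are compatible with an equivariant projection from a matrix algebra onto $\g_m$. Such projections go back to Richardson \cite{Ri}, and appear in \cite[\textsection2]{CT} for a different purpose. The resulting maps from a group to its Lie algebra were studied in \cite{BR,KV}. For general linear groups our method amounts to working with associative subalgebras, as in the orbit method for algebra groups \cite{BD}.\vspace{4pt}

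The paper is organised as follows.\vspace{4pt}
\begin{enumerate}
\setlength{\itemsep}{6pt}
\item[(\textsection\ref{S:prelim})] We recall what is needed about induced modules and standard reductive groups. We show that a reductive group with a quasi-logarithm has a standard Lie algebra (Lemma~\ref{L:quasilog}).
\item[(\textsection\ref{S:subgroups})] We introduce $\pi$-subgroups of current groups. This class is closed under taking suitable stabilisers (Proposition~\ref{P:stab}), and the reductive quotient of a $\pi$-subgroup has a quasi-logarithm (Proposition~\ref{P:radical}).
\item[(\textsection\ref{S:simples})] We classify the simple modules for the Lie algebra of any $\pi$-subgroup in terms of a reductive Lie algebra (Theorem~\ref{T:reduction}), and we spell out the case of $(\gl_n)_m$ (Corollary~\ref{C:gl}).
\item[(\textsection\ref{S:KW})] We deduce KW2 and its sharpness under the standard hypotheses (Corollary~\ref{C:standard}), also for centralisers and for associative algebras. We then extend KW2 to all reductive groups in good characteristic (Theorem~\ref{T:good}) and construct the counterexample (Theorem~\ref{T:counter}).
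\item[(\textsection\ref{S:Cartan})] We determine the blocks and the Cartan invariants (Theorem~\ref{T:Cartan}).\vspace{4pt}
\end{enumerate}

We do not decide KW2 for each group in each bad characteristic, and we prove that the bound is attained only under the standard hypotheses. The pair $(\fl,\psi)$ is constructed by making choices, and we do not claim that it is canonical.

\section{Preliminaries}
\label{S:prelim}

Algebraic groups are smooth and affine, and subgroups are closed and carry their reduced structure. Lie algebras and their modules are finite dimensional.

\subsection{Reduced enveloping algebras}
Let $\h$ be a restricted Lie algebra and $\chi\in\h^*$. For a restricted subalgebra $\q$ we abbreviate $U_{\chi|_\q}(\q)$ to $U_\chi(\q)$ and $d(\chi|_\q)$ to $d_\q(\chi)$, and we write $\Ind_\q^\h E=U_\chi(\h)\otimes_{U_\chi(\q)}E$. This functor is exact and multiplies dimensions by $p^{\dim\h/\q}$. The $p$-characters add under tensor product, and there is a tensor identity $\Ind_\q^\h(Y\otimes E)\cong Y\otimes\Ind_\q^\h E$ for any $\h$-module $Y$ with a $p$-character.

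If $\h$ is unipotent then $U_\chi(\h)$ has exactly one simple module \cite[\textsection3]{JaLA}. If $\Tr\ad(x)=0$ for all $x\in\h$ then $U_\chi(\h)$ is a symmetric algebra \cite[Proposition~1.2]{FP}, and so the projective cover of a simple module $M$ satisfies
\begin{equation}
\label{e:symmetric}
\dim P(M)=[U_\chi(\h):M].
\end{equation}
We write $S_0(V)$ for the quotient of the symmetric algebra $S(V)$ by the $p$th powers of the elements of $V$.

The words {\it isotropic} and {\it orthogonal}, and the symbol $\perp$, refer to the form $\omega(x,y)=\chi([x,y])$ on $\h$, which has rank $2d(\chi)$.

\begin{Lemma}
\label{L:rank}
If $\q\subseteq\h$ is a subalgebra and $\q^\perp$ is isotropic, then $d(\chi)=d_\q(\chi)+c$, where $c$ is the codimension of $\q+\h^\chi$. In particular, if $\q=\fa^\perp$ with $\fa$ isotropic, then $d(\chi)=d_\q(\chi)+\dim\h/\q$.
\end{Lemma}
\begin{proof}
The form $\omega$ has the same rank on $\q$ as on $\q+\h^\chi=\q^{\perp\perp}$. On the latter space its radical is $\q^\perp$, which has dimension $\dim\h^\chi+c$.
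\end{proof}

\subsection{Induction from a stabiliser}
For an ideal $\fa\subseteq\h$ and $\lambda\in\fa^*$ let $\h^\lambda=\{x\in\h\mid\lambda([x,\fa])=0\}$. This is a restricted subalgebra. The next lemma is classical \cite{KW}, \cite[Chapter~5]{SF}. We include the proof because it will be used again in \textsection\ref{S:Cartan}.

\begin{Lemma}
\label{L:induction}
Let $\fa$ be a restricted ideal such that the only simple $U_\chi(\fa)$-module is a one dimensional module $\k_\lambda$, and let $\q=\h^\lambda$. Then $\Ind_\q^\h$ gives a bijection from simple $U_\chi(\q)$-modules to simple $U_\chi(\h)$-modules, up to isomorphism.
\end{Lemma}
\begin{proof}
Let $E$ be a simple $U_\chi(\q)$-module. Its $\lambda$-eigenspace for $\fa$ is non-zero and $\q$-stable, so $\fa$ acts on $E$ by $\lambda$. Choose a basis $x_1,\dots,x_c$ of a complement to $\q$, and $y_1,\dots,y_c\in\fa$ with $\lambda([y_i,x_j])=\delta_{ij}$. Filter $\Ind_\q^\h E$ by degree in the $x_j$. The filtration is $\q$-stable, with associated graded module $S_0(\h/\q)\otimes E$. Moving $y\in\fa$ past a monomial in the $x_j$ produces only elements of $\fa$. Hence $y-\lambda(y)$ lowers the degree, and induces $\sum_j\lambda([y,x_j])\,\partial/\partial x_j$ on the graded module. Taking $y=y_i$, we see that the $\lambda$-eigenspace of $\Ind_\q^\h E$ is $1\otimes E$.

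Every non-zero submodule meets this eigenspace, so $\Ind_\q^\h E$ is simple and determines $E$. Conversely, the $\lambda$-eigenspace of a simple $U_\chi(\h)$-module contains some simple $E$, and the module is then a quotient of $\Ind_\q^\h E$.
\end{proof}

\subsection{Standard reductive groups}
\label{ss:standard}
A connected reductive group is {\it standard} if its derived subgroup is simply connected, $p$ is good, and its Lie algebra has a non-degenerate invariant symmetric bilinear form $\kappa$. A restricted Lie algebra is {\it standard reductive} if it is isomorphic to the Lie algebra of such a group.

\begin{Theorem}[\cite{Pr}, \cite{PT}]
\label{T:Premet}
If $\fl$ is standard reductive and $\psi\in\fl^*$, then every $U_\psi(\fl)$-module has dimension divisible by $p^{d(\psi)}$, and some $U_\psi(\fl)$-module has dimension $p^{d(\psi)}$.
\end{Theorem}

We say that $G$ is {\it of product type} if it is a direct product of a torus, of groups $\GL_n$, and of simply connected simple groups for which $p$ is very good. Such a group has a representation with non-degenerate trace form \cite[Theorem~A]{Ga}, so it is standard. Adding $p$ copies of a faithful representation does not change the trace form. We may therefore assume that $G\subseteq\GL(V)$, and that orthogonal projection gives a $G$-equivariant projection $\End(V)\to\g$.

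Let $L$ be connected reductive with maximal torus $T$ and simple roots $\Delta$. Write $\ft=\Lie(T)$, and let $h_\alpha\in\ft$ be the differential of the coroot of $\alpha$. The following is well known for standard groups \cite[\textsection2.1]{PSt}.

\begin{Lemma}
\label{L:product}
Suppose that $p$ is good for $L$ and that both $(d\alpha)_{\alpha\in\Delta}$ and $(h_\alpha)_{\alpha\in\Delta}$ are linearly independent. Then $\fl=\Lie(L)$ is isomorphic, as a restricted Lie algebra, to the Lie algebra of a group of product type, by a map which identifies the Lie algebras of the derived subgroups. The hypotheses hold if $L$ is standard.
\end{Lemma}
\begin{proof}
As the $h_\alpha$ are independent, the Lie algebra of the derived subgroup is a direct sum of Lie algebras $\s_i$ of simply connected simple groups. The Cartan matrix of $\s_i$ is invertible modulo $p$ unless $\s_i=\fsl_n$ with $p\mid n$. For each such factor choose $y_i\in\ft$ with $y_i^{[p]}=y_i$, on which the first simple root of $\s_i$ is $1$ and all other simple roots vanish. Sending $E_{11}$ to $y_i$ extends $\fsl_n\to\fl$ to $\gl_n$.

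Together these maps give a homomorphism to $\fl$ from a sum of algebras $\gl_n$ and the remaining $\s_i$. Its kernel is central, hence lies in $\bigoplus\s_i$, and so is zero. The simple roots map the intersection of the image with $\ft$ onto $\k^\Delta$. Thus the image has a complement inside $\bigcap_\alpha\ker d\alpha$. We may choose it to be defined over $\Fp$, and it is then a central torus.

If $L$ is standard then the $h_\alpha$ are independent. So are the $d\alpha$, because $\kappa(h_\alpha,\cdot)|_\ft$ is a non-zero multiple of $d\alpha$.
\end{proof}

A {\it quasi-logarithm} on $L$ is a conjugation equivariant morphism $\ell:L\to\fl$ with $\ell(1)=0$ and $d_1\ell=\operatorname{id}$ \cite[\textsection1.8]{KV}. The use of centralisers in the next proof follows Herpel \cite{He}.

\begin{Lemma}
\label{L:quasilog}
If the connected reductive group $L$ has a quasi-logarithm, then $\Ext^1_L(\fl,\k)=0$ and $\fl$ is standard reductive.
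\end{Lemma}
\begin{proof}
The maps $\ell^*:\fl^*\to\k[L]$ and $f\mapsto d_1f$ show that $\fl^*$ is a direct summand of $\k[L]$ under conjugation. The module $\k[L]$ has an exhaustive filtration whose sections are tensor products of two induced modules $H^0(\mu)$, and these sections have no higher cohomology \cite[II.4.20, II.4.13]{JaRAG}. Hence $\Ext^1_L(\fl,\k)=H^1(L,\fl^*)=0$.

We check the hypotheses of Lemma~\ref{L:product}. Let $\Psi$ be a set of roots, and let $K$ be the connected group generated by $T$ and the root subgroups for $\Psi$. The fixed points of $K$ in $L$ and in $\fl$ are
$$L^K=\bigcap_{\alpha\in\Psi}\ker\alpha\subseteq T,\qquad \fl^K=\bigcap_{\alpha\in\Psi}\ker d\alpha\subseteq\ft.$$
The \'etale locus of $\ell$ is a conjugation stable neighbourhood of $1$ on which $\ell$ has finite fibres. Since $K$ is connected, $L^K$ and $\ell^{-1}(\fl^K)$ agree on this locus, so $\dim L^K=\dim\fl^K$. It follows that roots which are independent over $\mathbb{Q}$ have independent differentials. This applies to $\Delta$. It also shows that $p$ is good: if $p$ divided the coefficient of $\alpha\in\Delta$ in a highest root $\tilde\alpha$, then $\{\tilde\alpha\}\cup\Delta\setminus\{\alpha\}$ would give a contradiction.

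Finally choose an extension $\tilde L$ of $L$ by a central torus $Z$, such that $\tilde L$ has simply connected derived subgroup. By the first paragraph $\Lie(Z)$ has an $\tilde L$-stable complement in $\Lie(\tilde L)$. This complement contains the derived subalgebra, and hence the simple coroots, which are independent in $\Lie(\tilde L)$. Their images $h_\alpha$ in $\fl$ are therefore independent.
\end{proof}

\section{Subgroups of current groups}
\label{S:subgroups}

\subsection{$\pi$-subgroups and $\pi$-ideals}
\label{ss:pi}
Throughout \textsection\ref{S:subgroups} and \textsection\ref{S:simples} we fix a connected reductive group $G\subseteq\GL(V)$ with a $G$-equivariant projection $\pi:\End(V)\to\g$. We also fix a finite dimensional commutative local algebra $R$, with maximal ideal $\m$. The main example is $G$ of product type and $R=\k[t]/(t^{m+1})$.

Let $A=\End(V)\otimes R$. Then $G(R)\subseteq A^\times$ is a connected algebraic group with Lie algebra $\g\otimes R$, and the $p$-mapping is the $p$th power in $A$. Extend $\pi$ to an $R$-linear projection $A\to\g\otimes R$. It is $G(R)$-equivariant, so
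\begin{equation}
\label{e:equivariance}
\pi([y,a])=[y,\pi(a)]\qquad\text{for } y\in\g\otimes R,\ a\in A.
\end{equation}
For $g\in G(R)$ put $\log g=\pi(g-1)$.

A connected subgroup $H\subseteq G(R)$, with Lie algebra $\h$, is a {\it $\pi$-subgroup} if $\log H\subseteq\h$. In that case $\log:H\to\h$ is \'etale at $1$. Let $A_H$ be the span of $H$, and let $I_H$ be the span of the elements $g-1$ with $g\in H$. Then $I_H$ is an ideal of the algebra $A_H$, and it contains $\h$.

A subspace $\fa\subseteq\h$ is a {\it $\pi$-ideal} if $\pi(A_H\,\fa\,A_H)\subseteq\fa$. Such a subspace is an $H$-stable restricted ideal. Sums and intersections of $\pi$-ideals are $\pi$-ideals, and $\h$ is one because $\pi(I_H)=\h$.

The group $G(R)$ is a $\pi$-subgroup. So is the unit group of any finite dimensional algebra $B$, on taking $G=\GL(B)$, $R=\k$ and $\pi=\operatorname{id}$.

\begin{Lemma}
\label{L:derived}
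If $\fa$ is a $\pi$-ideal then $[\fa,\fa]$ is closed under the $p$-mapping.
\end{Lemma}
\begin{proof}
Let $B$ be the span of all non-empty products of elements of $\fa$, so that $\pi(B)=\fa$. The identity $[ab,c]=[a,bc]+[b,ca]$ gives $[B,B]=[\fa,B]$. The $p$th power map is additive modulo $[B,B]$, and $(ab)^p-(ba)^p=[a,(ba)^{p-1}b]$. Hence $[B,B]$ is closed under $p$th powers. For $x\in[\fa,\fa]$ we now get $x^p=\pi(x^p)\in\pi([\fa,B])=[\fa,\fa]$, by \eqref{e:equivariance}.
\end{proof}

\subsection{Stabilisers}

\begin{Proposition}
\label{P:stab}
Let $H$ be a $\pi$-subgroup, $\fa$ a $\pi$-ideal and $\lambda\in\fa^*$, with stabiliser $H^\lambda$.
\begin{enumerate}
\item The identity component of $H^\lambda$ is a $\pi$-subgroup with Lie algebra $\h^\lambda$.
\item Any connected subgroup $K\subseteq H$ with $\log K\subseteq\h^\lambda$ lies in $H^\lambda$.
\end{enumerate}
\end{Proposition}
\begin{proof}
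For $g\in H$ define $D_g:\fa\to\fa$ by $D_g(y)=\pi(yg)$. Equivariance gives
$$[\log g,y]=\pi(gy)-\pi(yg)=(\Ad(g)-1)D_g(y),$$
and therefore
$$\lambda([\log g,y])=(g^{-1}\cdot\lambda-\lambda)(D_g(y))\qquad\text{for } y\in\fa.$$
Thus $\log H^\lambda\subseteq\h^\lambda$. Since $D_1$ is the identity, $D_g$ is invertible on an open neighbourhood $\Omega$ of $1$, and $H^\lambda\cap\Omega=\log^{-1}(\h^\lambda)\cap\Omega$. As $\log$ is \'etale at $1$, we get $\dim H^\lambda=\dim\h^\lambda$. Since $\Lie(H^\lambda)\subseteq\h^\lambda$, this proves (1). Part (2) holds because $K\cap\Omega$ is dense in $K$.
\end{proof}

\subsection{The unipotent radical}
Let $H$ be a $\pi$-subgroup with unipotent radical $N$. Put $L=H/N$, $\n=\Lie(N)$ and $\fl=\h/\n$. Let $J$ be the span of the elements $gu-g$ with $g\in H$ and $u\in N$. It is a two-sided ideal of $A_H$ containing $I_N$. Part (2) below adapts \cite[Lemma~1.8.3]{KV}.

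\begin{Proposition}
\label{P:radical}
\begin{enumerate}
\item There is a finite decreasing filtration $(A^i)_{i\in\mathbb{Z}}$ of $A$ with $A^iA^j\subseteq A^{i+j}$, $\pi(A^i)\subseteq A^i$, $A_H\subseteq A^0$ and $J\subseteq A^1$.
\item We have $\pi(J)=\n$. In particular $\n$ is a $\pi$-ideal and $N$ is a $\pi$-subgroup.
\item The group $L$ has a quasi-logarithm. Hence $\fl$ is standard reductive and $\Ext^1_L(\fl,\k)=0$.
\end{enumerate}
\end{Proposition}
\begin{proof}
By the Borel--Tits theorem \cite[\textsection30.3]{Hu}, there is a parabolic subgroup of $G$ which contains the image of $H$, and whose unipotent radical contains the image of $N$. It is defined by a cocharacter of $G$, which gives a grading $\End(V)=\bigoplus_jE(j)$ preserved by $\pi$. Choose an integer $r$ with $r>|j|$ whenever $E(j)\ne0$, and put
$$A^i=\sum_{j+rl\ge i}E(j)\otimes\m^l.$$
Then $\End(V)\otimes\m\subseteq A^1$, so $H\subseteq A^0$ and $N\subseteq1+A^1$. This proves (1).

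Let $\ell:H\to\fl$ be the composite of $\log$ with the projection. It is equivariant, and $N$ acts trivially on $\fl$. We claim that $\ell(gu)=\ell(g)$ for $g\in H$ and $u\in N$.

Suppose first that $g$ lies in a Cartan subgroup $C_H(T)$, where $T$ is a maximal torus. In the Jordan decomposition $g=g_sg_u$ we then have $g_s\in T$ and $g_u\in N$. The element $\log g-\log g_s$ lies in $\pi(J)\subseteq A^1$, so it is nilpotent, and it is fixed by $T$. Its image is a nilpotent element of the torus $\fl^T$, hence zero. Thus $\ell(g)=\ell(g_s)$.

The union of the Cartan subgroups contains a dense open subset of $H$. So it suffices to prove the claim when both $g$ and $gu$ lie in Cartan subgroups. The semisimple elements $g_s$ and $(gu)_s$ of the connected solvable group $TN$ have the same image in $L$, and so they are conjugate under $N$. Therefore $\ell(gu)=\ell((gu)_s)=\ell(g_s)=\ell(g)$, as claimed.

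The claim says that $\pi(J)\subseteq\n$, and (2) follows because $\n\subseteq I_N\subseteq J$. It also shows that $\ell$ descends to a quasi-logarithm on $L$. Now apply Lemma~\ref{L:quasilog}.
\end{proof}

\section{Classifying simple modules}
\label{S:simples}

We keep the notation $H,N,L,J$ from above, and fix $\chi\in\h^*$.

\subsection{Reduction along an isotropic ideal}

\begin{Proposition}
\label{P:step}
Let $\fa\subseteq\n$ be an isotropic $\pi$-ideal, let $Q$ be the identity component of the stabiliser of $\chi|_\fa$ in $H$, and let $\q=\Lie(Q)$.
\begin{enumerate}
\item $Q$ is a $\pi$-subgroup, $\q=\fa^\perp$, and $d(\chi)=d_\q(\chi)+\dim\h/\q$.
\item The simple $U_\chi(\fa)$-module is a one dimensional module $\k_\lambda$, and $\lambda$ has the same stabiliser in $H$ as $\chi|_\fa$.
\item $\Ind_\q^\h$ gives a bijection from simple $U_\chi(\q)$-modules to simple $U_\chi(\h)$-modules.
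\end{enumerate}
\end{Proposition}
\begin{proof}
Part (1) follows from Proposition~\ref{P:stab} and Lemma~\ref{L:rank}.

By Lemma~\ref{L:derived}, $[\fa,\fa]$ is a unipotent restricted ideal of $\fa$, and $\chi$ vanishes on it. It therefore kills the unique simple $U_\chi(\fa)$-module, which is thus one dimensional. The forms $\lambda$ and $\chi|_\fa$ determine one another, compatibly with all automorphisms of the restricted Lie algebra $\fa$. This proves (2).

Applying Proposition~\ref{P:stab} to $\lambda$ gives $\h^\lambda=\Lie(H^\lambda)=\q$. Now (3) is Lemma~\ref{L:induction}.
\end{proof}

\subsection{Terminal pairs}
We call $(H,\chi)$ {\it terminal} if every isotropic $\pi$-ideal contained in $\n$ lies in $\h^\chi$. Assume that this holds, and let $\fc$ be the largest $\pi$-ideal contained in $\n\cap\h^\chi$. By Proposition~\ref{P:step} the simple $U_\chi(\fc)$-module is of the form $\k_\lambda$, and $H$ fixes both $\lambda$ and $\chi|_\fc$.

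Let $\sigma:\n\to\End(W)$ be the simple $U_\chi(\n)$-module. The $\lambda$-eigenspace of $\fc$ in $W$ is a non-zero submodule, so $\fc$ acts on $W$ by $\lambda$.

\begin{Lemma}
\label{L:terminal}
We have $\n\cap\n^\perp=\fc$ and $\dim W=p^w$, where $2w=\dim\n/\fc$.
\end{Lemma}
\begin{proof}
Consider the algebra of operators on $\n$ generated by the maps $D_{a,b}:y\mapsto\pi(ayb)$ with $a,b\in A_H$. Its submodules are the $\pi$-ideals contained in $\n$. Let $\cR$ be the two-sided ideal generated by those $D_{a,b}$ for which $a\in J$ or $b\in J$. By Proposition~\ref{P:radical}(1), $\cR$ is nilpotent. Put
$$\fd=\{y\in\n\mid\cR y\subseteq\fc\},\qquad \fd'=\n\cap\fd^\perp.$$
Both contain $\fc$, and $\fd$ is a $\pi$-ideal.

Let $y\in\fd$, $x\in\n$ and $a,b\in H$. Since $axb\in J$, the elements $\pi(yaxb)$ and $\pi(axby)$ lie in $\fc$. As $\chi|_\fc$ is $H$-invariant, we may conjugate them by $b$ and by $a^{-1}$ respectively without changing the value of $\chi$. Using \eqref{e:equivariance} we obtain
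$$\omega(y,D_{a,b}x)=\chi\big(\pi(yaxb-axby)\big)=\chi\big(\pi(byax-xbya)\big)=\omega(D_{b,a}y,x).$$
It follows that $\fd'$ is a $\pi$-ideal too.

Now $\fd\cap\fd'$ is an isotropic $\pi$-ideal, so it equals $\fc$. Hence $\omega$ is non-degenerate on $\fd/\fc$, and $\n=\fd+\fd'$. If $\fd'\ne\fc$ then the nilpotent ideal $\cR$ kills a non-zero element of $\fd'/\fc$, which contradicts $\fd\cap\fd'=\fc$. Therefore $\n=\fd$ and $\n\cap\n^\perp=\fc$.

Since $A_N\subseteq\k1+J$ and $\cR\n\subseteq\fc$, every subspace between $\fc$ and $\n$ is a $\pi$-ideal for the $\pi$-subgroup $N$. Choose such a subspace $\fa$ with $\fa/\fc$ Lagrangian in $\n/\fc$. Proposition~\ref{P:step}, applied to $N$, shows that $W$ is induced from a one dimensional $\fa$-module. So $\dim W=p^w$.
\end{proof}

\begin{Proposition}
\label{P:terminal}
The action of $\n$ on $W$ extends to $\h$, with $p$-character $\chi-\psi$ for some $\psi\in\fl^*\subseteq\h^*$ such that $d(\chi)=w+d(\psi)$. The functor $E\mapsto W\otimes E$ gives a bijection from simple $U_\psi(\fl)$-modules to simple $U_\chi(\h)$-modules.
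\end{Proposition}
\begin{proof}
Let $K$ be the identity component of the stabiliser of $\chi|_\n$. It is a $\pi$-subgroup with Lie algebra $\fk=\n^\perp$, by Proposition~\ref{P:stab}. By Lemma~\ref{L:terminal} we have an orthogonal decomposition
\begin{equation}
\label{e:orthogonal}
\h/\fc=\fk/\fc\oplus\n/\fc.
\end{equation}
So $K\to L$ is surjective and separable. Its kernel $C=K\cap N$ is connected, because $C/C^\circ$ is a finite normal unipotent subgroup of the connected reductive group $K/C^\circ$.

Let $\fc_0=\ker\lambda$, so that $[\fc,\h]\subseteq\fc_0$. We have $\log C\subseteq\fk\cap\n=\fc$. Hence Proposition~\ref{P:stab}(2) shows that $C$ fixes every linear form on $\h$ which vanishes on $\fc_0$. In other words, $C$ acts trivially on $\h/\fc_0$.

The group $K$ acts on $U_\chi(\n)$, and so on its semisimple quotient $\End(W)$. The subgroup $C$ acts trivially on $\End(W)$, since $\sigma(\fc_0)=0$. Differentiating the action, $x\in\fk$ acts on $\End(W)$ by a derivation $\delta_x$ with $\delta_x\sigma(y)=\sigma([x,y])$. All derivations of $\End(W)$ are inner, so the $K$-module
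$$\cX=\{(x,f)\in\fk\oplus\End(W)\mid\ad(f)=\delta_x\}$$
is an extension of $\fk$ by $\k$. Its quotient by the submodule $\{(y,\sigma(y))\mid y\in\fc\}$ is an extension of $\fl$ by $\k$ on which $C$ acts trivially. This is an extension of $L$-modules, and it splits by Proposition~\ref{P:radical}(3).

We obtain a $K$-equivariant linear map $\rho:\fk\to\End(W)$ with $\ad\rho(x)=\delta_x$ and $\rho|_\fc=\sigma|_\fc$. Differentiating the equivariance gives $\rho([x,x'])=\delta_x\rho(x')=[\rho(x),\rho(x')]$. Thus $\rho$ and $\sigma$ combine to a representation of $\h=\fk+\n$ on $W$.

This representation is simple, so it has a $p$-character $\chi_0$, and $\psi=\chi-\chi_0$ vanishes on $\n$. Since $\rho$ is equivariant, $\chi_0|_\fk$ is $K$-invariant, and so it vanishes on $[\fk,\fk]$. Hence $\omega(x,x')=\psi([x,x'])$ for $x,x'\in\fk$. Now \eqref{e:orthogonal} gives $d(\chi)=w+d(\psi)$.

If $E$ is a $U_\psi(\fl)$-module then $W\otimes E$ is a $U_\chi(\h)$-module. Its submodules are the $W\otimes E'$ with $E'$ a submodule of $E$, and $\Hom_\n(W,W\otimes E)\cong E$. Conversely, if $M$ is a simple $U_\chi(\h)$-module then $\Hom_\n(W,M)$ is a non-zero $U_\psi(\fl)$-module. For a simple submodule $E$ of it, evaluation $W\otimes E\to M$ is an isomorphism.
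\end{proof}

\subsection{The classification}

\begin{Theorem}
\label{T:reduction}
Let $H$ be a $\pi$-subgroup and $\chi\in\h^*$. There are a $\pi$-subgroup $Q\subseteq H$, a linear form $\psi$ on $\fl=\Lie(Q/R_u(Q))$, and a $\q$-module $W$ with $p$-character $\chi|_\q-\psi$, with the following properties. The Lie algebra $\fl$ is standard reductive. If $b=d(\chi)-d(\psi)$ and
$$F(E)=\Ind_\q^\h(W\otimes E),$$
then:
\begin{enumerate}
\item $F$ gives a bijection from simple $U_\psi(\fl)$-modules to simple $U_\chi(\h)$-modules;
\item $\dim F(E)=p^b\dim E$;
\item $[U_\chi(\h):F(E)]=p^{\dim\h-\dim\fl-b}\,[U_\psi(\fl):E]$ for $E$ simple.
\end{enumerate}
\end{Theorem}
\begin{proof}
If $(H,\chi)$ is not terminal, apply Proposition~\ref{P:step} to an isotropic $\pi$-ideal in $\n$ which is not contained in $\h^\chi$. This replaces $H$ by a $\pi$-subgroup of smaller dimension. After finitely many steps we reach a terminal pair $(Q,\chi|_\q)$. By transitivity, $\Ind_\q^\h$ is bijective on simple modules and $d(\chi)=d_\q(\chi)+\dim\h/\q$. Parts (1) and (2) now follow from Proposition~\ref{P:terminal}, and $\fl$ is standard reductive by Proposition~\ref{P:radical}.

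Now let $\n=\Lie R_u(Q)$. All composition factors of $U_\chi(\n)$ are isomorphic to $W$, and $\Ind_\n^\q W\cong W\otimes U_\psi(\fl)$ by the tensor identity. So $U_\chi(\h)=\Ind_\n^\h U_\chi(\n)$ has a filtration with all sections isomorphic to $F(U_\psi(\fl))$. Comparing dimensions, there are $p^{\dim\h-\dim\fl-b}$ sections. Since $F$ is exact, (3) follows from (1).
\end{proof}

By Lemma~\ref{L:product}, the theorem applies to $\h=\g_m$ for every standard reductive $\g$.

\subsection{The general linear algebra}
For $G=\GL_n$ take $\pi=\operatorname{id}$. Every group in the construction has $1$ in its Lie algebra, and so is the unit group of a subalgebra $B\subseteq\operatorname{Mat}_n(R)$. The $\pi$-ideals are the two-sided ideals of $B$. The construction therefore reads as follows. As long as there is an ideal $I\subseteq\rad B$ with $\chi([I,I])=0$ and $\chi([B,I])\ne0$, replace $B$ by $\{a\in B\mid\chi([a,I])=0\}$. At the end, $\fl=B/\rad B$.

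\begin{Corollary}
\label{C:gl}
Let $\g=\gl_n$ and let $\chi\in\g_m^*$ be arbitrary. Then $\fl$ is a product of general linear Lie algebras. Identify $\psi$ with a tuple of matrices by the trace form, and let $\nu_1,\dots,\nu_r$ be the sizes of all their Jordan blocks. Then the simple $U_\chi(\g_m)$-modules are parametrised by tuples $(\Lambda_1,\dots,\Lambda_r)$, where $\Lambda_j$ is a multiset of $\nu_j$ elements of $\Fp$. Their number is $\prod_j\binom{p+\nu_j-1}{\nu_j}$.
\end{Corollary}
\begin{proof}
By Theorem~\ref{T:reduction} it suffices to describe the simple $U_\psi(\fl)$-modules. After passing to the centraliser of the semisimple part of $\psi$ and twisting by a one dimensional module \cite[\textsection7.4]{JaLA}, we may assume that $\psi$ is nilpotent, with the same block sizes. It then has standard Levi form. By the classification of Friedlander and Parshall \cite[\textsection10]{JaLA}, the simple modules correspond to the orbits of the product of symmetric groups $\prod_jS_{\nu_j}$ on $\prod_j\Fp^{\nu_j}$.
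\end{proof}

\section{The second Kac--Weisfeiler conjecture}
\label{S:KW}

\subsection{Standard groups}

\begin{Corollary}
\label{C:standard}
Let $\h$ be the Lie algebra of a $\pi$-subgroup and let $\chi\in\h^*$. Then every $U_\chi(\h)$-module has dimension divisible by $p^{d(\chi)}$, and some $U_\chi(\h)$-module has dimension $p^{d(\chi)}$. In particular this holds for:
\begin{itemize}
\item[(i)] $\g\otimes R$, and so $\g_m$, where $\g$ is standard reductive;
\item[(ii)] the centraliser of any element of a standard reductive Lie algebra;
\item[(iii)] the Lie algebra of any finite dimensional unital associative algebra.
\end{itemize}
\end{Corollary}
\begin{proof}
Combine Theorems~\ref{T:reduction} and~\ref{T:Premet}. The examples come from Lemma~\ref{L:product}, \textsection\ref{ss:pi} and Proposition~\ref{P:stab}.
\end{proof}

\subsection{Good characteristic}
We now remove two of the three standard hypotheses. Note that KW2 passes from a restricted Lie algebra to its restricted quotients, since pulling back a linear form does not change $d(\chi)$.

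\begin{Lemma}
\label{L:restriction}
Let $H$ be a connected algebraic group, and let $\fk\subseteq\h$ be an $H$-stable restricted ideal such that $H$ acts trivially on $\h/\fk$. Let $\chi\in\h^*$ satisfy $\Lie(H^\chi)=\h^\chi$, and put $\fk'=\fk+\h^\chi$. Then every simple $U_\chi(\fk)$-module extends to a $U_\chi(\fk')$-module.
\end{Lemma}
\begin{proof}
By Frobenius reciprocity, every simple $U_\chi(\fk)$-module embeds in a simple $U_\chi(\fk')$-module $M$. So it suffices to show that the image $B$ of $U_\chi(\fk)$ in $\End(M)$ is all of $\End(M)$.

The connected group $K=(H^\chi)^\circ$ acts on $U_\chi(\fk')$ and stabilises each of its finitely many maximal ideals. So it acts on $\End(M)$, preserving $B$, and the differential is the commutator action of $\h^\chi$. In particular $\h^\chi$ normalises $\rad B$. Thus $(\rad B)M$ is a proper submodule, and $\rad B=0$. The central idempotents of $B$ are fixed by $K$, so they commute with $\fk'$ and are scalars. Therefore $B$ is a matrix algebra.

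Let $x\in\h^\chi$. It induces an inner derivation of $B$, so it acts on $M$ as $u+v$, where $u\in B$ and $v$ centralises $B$. For $g\in K$ we have $\Ad(g)x-x\in\fk$. Hence $g\cdot v-v$ lies in $B$ and centralises $B$, and so it is a scalar. Since $g\cdot v$ and $v$ have the same eigenvalues, this scalar takes only finitely many values. As $K$ is connected, it is zero. So $v$ is fixed by $K$, commutes with $\fk'$, and is a scalar. Thus $x$ acts by an element of $B$, and $B=\End(M)$.
\end{proof}

\begin{Theorem}
\label{T:good}
Let $G$ be any connected reductive group for which $p$ is good. Then KW2 holds for $\g_m$, for all $m\ge0$.
\end{Theorem}
\begin{proof}
Replacing $G$ by an extension by a central torus, we may assume that its derived subgroup is simply connected. Let $T_{\rm ad}$ be a maximal torus of the adjoint group. Then $G\rtimes T_{\rm ad}$ satisfies the hypotheses of Lemma~\ref{L:product}. So there is a group $G'$ of product type with $\s\subseteq\g\subseteq\g'$, where $\s$ is the Lie algebra of the derived subgroup of $G'$.

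Put $R=\k[t]/(t^{m+1})$, $H=G'(R)$, $\h=\g'_m$ and $\fk=\g_m$. The group $H$ acts trivially on $\h/\s_m$. Extend a given $\chi\in\fk^*$ to $\h$.

We claim that $\s_m^\perp$ is isotropic. This may be checked on each factor of $G'$, and it is clear except for the factors $\GL_n$. There $\chi(y)$ is the coefficient of $t^m$ in $\Tr(Xy)$, for some $X\in\gl_n(R)$, and
$$\fsl_n(R)^\perp=\{y\in\gl_n(R)\mid[X,y]\in R\cdot1\}.$$
The map $y\mapsto[X,y]$ is $R$-linear, and every ideal of $R$ is principal. So $\fsl_n(R)^\perp=\gl_n(R)^\chi+Ry_0$ for some $y_0$. As $Ry_0$ is abelian, the claim follows.

Therefore $\fk^\perp$ is isotropic. By Lemma~\ref{L:rank} we have $d(\chi)=d_\fk(\chi)+c$, where $c$ is the codimension of $\fk'=\fk+\h^\chi$. Let $M$ be a simple $U_\chi(\fk)$-module. By Proposition~\ref{P:stab} and Lemma~\ref{L:restriction} it extends to $\fk'$. Then $\Ind_{\fk'}^\h M$ has dimension $p^c\dim M$, which is divisible by $p^{d(\chi)}$ by Corollary~\ref{C:standard}. So $p^{d_\fk(\chi)}$ divides $\dim M$.
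\end{proof}

\subsection{A counterexample in characteristic two}
KW2 fails whenever the derived subalgebra is not closed under the $p$-mapping; compare \cite[Theorem~F]{Sh}. We shall find such a Lie algebra by taking iterated stabilisers in a symplectic current algebra.

\begin{Lemma}
\label{L:semidirect}
Let $\h=\h_0\ltimes\fv$ be a semidirect product of restricted Lie algebras, with $\fv$ abelian and $\fv^{[p]}=0$. If KW2 holds for $\h$, then it holds for the stabiliser $\fb$ in $\h_0$ of any $\xi\in\fv^*$.
\end{Lemma}
\begin{proof}
Let $E$ be a $U_\theta(\fb)$-module. Extend it to $\q=\fb\ltimes\fv$ by letting $\fv$ act by $\xi$. Choose $\chi\in\h^*$ extending $\theta$ and $\xi$, and let $c=\dim\h/\q$. Then $\q=\fv^\perp$, so $d(\chi)=d(\theta)+c$ by Lemma~\ref{L:rank}. On the other hand $\dim\Ind_\q^\h E=p^c\dim E$.
\end{proof}

\begin{Theorem}
\label{T:counter}
Let $p=2$. There is an $n$ such that, for $G=\Sp_{2n}$ and every $m\ge1$, KW2 fails for $\g_m$.
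\end{Theorem}
\begin{proof}
On a symplectic space $V$ write $a^*$ for the adjoint of an operator $a$. Then $\fsp(V)$ consists of the self-adjoint operators. Call $a$ {\it alternating} if $\langle av,v\rangle=0$ for all $v$, or equivalently if $a=u+u^*$ for some $u$. The space $\Alt(V)$ of these operators contains $1$, and is the orthogonal complement of $\fsp(V)$ for the trace form. The map $u\mapsto u+u^*$ gives an isomorphism of $\fsp(V)$-modules $\Alt(V)^*\cong\End(V)/\fsp(V)\to\Alt(V)$.\vspace{4pt}

{\it Step 1: a Lie algebra for which KW2 fails.} Let $B$ be the quotient of the free algebra $\k\langle x,y\rangle$ by the span of all words which do not occur as a string of consecutive letters in $xyyx$. Reversal of words defines an anti-involution $*$ on $B$. Its fixed points form a restricted Lie algebra $\fb$, with basis
$$1,\quad x,\quad y,\quad y^2,\quad z=xy+yx,\quad xy^2+y^2x,\quad xy^2x.$$
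Let $\lambda\in\fb^*$ be the coefficient of $xy^2x$. The only pairs of basis elements of total bidegree $(2,2)$ are $(1,xy^2x)$, $(z,z)$ and $(x,xy^2+y^2x)$, and each pair commutes. So $\lambda$ defines a one dimensional $\fb$-module. As $z^2=xy^2x$, its $p$-character $\theta$ satisfies $\theta(z)^2=\lambda(z)^2-\lambda(z^2)=1$. But $z=[x,y]$, so $d(\theta)\ge1$, and KW2 fails for $\fb$.\vspace{4pt}

{\it Step 2: $\fb$ is the centraliser in some $\fsp(V)$ of two alternating operators.} Let $V_0=B\oplus\Hom_\k(B,\k)$ with the hyperbolic symplectic form. Let $B$ act by left multiplication on the first summand, and by $(bf)(a)=f(b^*a)$ on the second. The adjoint of $b$ is then $b^*$, so $C=\End_B(V_0)$ is closed under adjoints. Since $B$ is a direct summand of $V_0$, the centraliser of $C$ in $\End(V_0)$ is $B$.

Let $c_3,\dots,c_r$ span $C$, and let $V$ be the orthogonal sum of $r$ copies of $V_0$. Let $a_1$ be a diagonal block matrix with distinct scalar entries. Let $a_2=u+u^*$, where the block matrix $u$ has $1$ in each position $(i,i+1)$, has $c_j$ in position $(1,j)$ for $j\ge3$, and is zero elsewhere. Both $a_1$ and $a_2$ are alternating, and their common centraliser in $\End(V)$ is $B$, embedded diagonally. So their centraliser in $\fsp(V)$ is $\fb$. Adding a scalar, we may assume that $a_2$ is invertible.\vspace{4pt}

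{\it Step 3: the current algebra.} Let $V'$ be a copy of $V$ with the symplectic form $\langle a_2v,w\rangle$. Form the orthogonal sum
$$Y=V'\oplus(V\oplus V\epsilon\oplus V\epsilon^2),\qquad\langle v\epsilon^i,w\epsilon^j\rangle=\delta_{i+j,2}\langle v,w\rangle.$$
Grade $Y$ by placing $V'$ in degree $0$ and $V\epsilon^i$ in degree $i-1$. Let $e$ be the operator which kills $V'$ and multiplies the other summand by $\epsilon$, where $\epsilon^3=0$. It is alternating, say $e=u+u^*$.

Let $\g=\fsp(Y)$ and suppose that KW2 holds for $\g_m$ for some $m\ge1$. Then it holds for the quotient $\g_1=\g\ltimes\g t$. Define $\xi\in\g^*$ by $\xi(a)=\Tr(ua)$. For $a,a'\in\g$ we have $\xi([a,a'])=\Tr(eaa')$. So by Lemma~\ref{L:semidirect}, KW2 holds for
$$\h=\g^\xi=\{a\in\g\mid ea\in\Alt(Y)\}.$$

This is a graded subalgebra, and its elements commute with $e$. An operator of negative degree commuting with $e$ is zero, so $\h=\bigoplus_{i\ge0}\h_i$. An operator of degree $0$ commuting with $e$ is the sum of an endomorphism of $V'$ and an endomorphism of $V$ extended $\epsilon$-linearly. If it is self-adjoint then its product with $e$ is alternating. A self-adjoint operator of degree $1$ commuting with $e$ is the sum of a map $V'\to V\epsilon^2$, the adjoint of that map, and an operator $f\epsilon$ with $f\in\fsp(V)$. Its product with $e$ is $f\epsilon^2$, which is alternating if and only if $f$ is. Therefore
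$$\h_0=\fsp(V')\oplus\fsp(V),\qquad\h_1\cong\Hom(V',V)\oplus\Alt(V).$$

KW2 holds for the quotient $\h/\h_{\ge2}=\h_0\ltimes\h_1$, to which Lemma~\ref{L:semidirect} applies. Consider
$$(\operatorname{id},a_1)\in\Hom(V,V')\oplus\Alt(V)\cong\h_1^*.$$
Its stabiliser in $\h_0$ consists of the operators on $V$ which are self-adjoint for both forms and commute with $a_1$. This is the centraliser of $a_1$ and $a_2$ in $\fsp(V)$, which is $\fb$. So KW2 holds for $\fb$, contrary to Step~1.
\end{proof}

\section{Blocks and Cartan invariants}
\label{S:Cartan}

\subsection{The truncated symmetric algebra of the adjoint module}
We write $[M]$ for the class of a module in the Grothendieck group. Two classes are {\it proportional} if one is a positive rational multiple of the other.

\begin{Lemma}
\label{L:adjoint}
Let $K$ be a connected algebraic group with maximal torus $T$, and let $\z=\{h\in\ft\mid[h,\fk]=0\}$. Then the restricted $\fk$-modules $S_0(\fk)$ and $\Ind_\z^\fk\k$ have proportional classes.
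\end{Lemma}
\begin{proof}
Let $\fb$ be the Lie algebra of a Borel subgroup containing $T$. Consider $X^*(T)$-graded $U_0(\fk)$-modules on which $\ft$ acts in degree $\mu$ by $d\mu$. The simple objects are killed by $\Lie R_u(K)$, and so their formal characters are linearly independent \cite[II.9]{JaRAG}. Now $S_0(\fk)$ and $\Ind_\fb^\fk S_0(\fb)$ have the same character, and hence the same class. It is therefore enough to show that $S_0(\fb)$ and $\Ind_\z^\fb\k$ have proportional classes as $\fb$-modules.

The class of a restricted $\fb$-module is determined by its $\ft$-character, which lies in the group ring of $\Lambda=X^*(T)/pX^*(T)$. Let $\Lambda'\subseteq\Lambda$ be the subgroup generated by the weights of $\fb$. Up to sign these are all the weights of $\fk$, so $\Lambda'$ is the annihilator of $\z$. The character of $S_0(\fb)$ is the product of the elements $1+e^\beta+\dots+e^{(p-1)\beta}$ over the weights $\beta$ of $\fb$. The character of $\Ind_\z^\fb\k$ is that of $S_0(\fb/\ft)\otimes\Ind_\z^\ft\k$. Both are supported on $\Lambda'$ and invariant under translation by $\Lambda'$, so they are proportional.
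\end{proof}

\subsection{Cartan invariants for $U_\chi(\g_m)$}
Let $G$ be standard and $m\ge1$. Every $\chi\in\g_m^*$ can be written uniquely as
$$\chi\Big(\sum_iy_it^i\Big)=\sum_i\kappa(X_{m-i},y_i),\qquad X_0,\dots,X_m\in\g.$$
Let $X_0=s+e$ be the Jordan decomposition, and let $z$ be the dimension of the centre of the Levi subalgebra $\g^s$.

\begin{Theorem}
\label{T:Cartan}
The algebra $U_\chi(\g_m)$ has exactly $p^z$ blocks, each of dimension $p^{\dim\g_m-z}$. For simple modules $M,M'$ in the same block,
$$[P(M):M']=p^{\,z-\dim\g_m}\dim P(M)\,\dim P(M').$$
In the notation of Theorem~\ref{T:reduction} we have $\dim P(F(E))=p^{\dim\g_m-\dim\fl-b}\dim P(E)$. If $s$ is central, then two simple modules lie in the same block if and only if the centre of $\g$ acts on them by the same character.
\end{Theorem}
\begin{proof}
The formula for $\dim P(F(E))$ follows from Theorem~\ref{T:reduction}(3) and \eqref{e:symmetric}.

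By \cite[Proposition~3.3, Theorem~4.3]{CT}, after conjugating $\chi$, parabolic induction is an equivalence from $U_\chi((\g^s)_m)$-modules to $U_\chi(\g_m)$-modules. It multiplies the dimensions of modules by $p^a$, where $2a=\dim\g_m-\dim(\g^s)_m$, and so it multiplies the dimensions of blocks by $p^{2a}$. We may therefore assume that $s$ is central.

Let $\z$ be the centre of $\g$, a torus of dimension $z$, and let $U=U_\chi(\g_m)$. Then $U$ is free over the central semisimple subalgebra $U_\chi(\z)$. So $U=\prod_\zeta U_\zeta$, where $\zeta$ runs over the $p^z$ characters of $U_\chi(\z)$, and $\dim U_\zeta=p^{\dim\g_m-z}$.

We shall show that all non-zero projective $U_\zeta$-modules have proportional classes. Granting this, we get $[P(M)]/\dim P(M)=[U_\zeta]/\dim U_\zeta$ for each simple $U_\zeta$-module $M$. Together with \eqref{e:symmetric} this gives the formula for $[P(M):M']$. These numbers are positive, so each $U_\zeta$ is a block.\vspace{4pt}

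{\it Step 1: passing to a stabiliser.} The ideal $\fa=\g t^m$ is abelian with zero $p$-mapping. Put $\lambda=\chi|_\fa$. The algebra $B=U_\chi(\fa)$ is local, and its maximal ideal $\m_B$ is generated by the elements $y-\lambda(y)$. Lemma~\ref{L:induction} applies, with $\q=\g^e\oplus t\g_m$. Let $y_1,\dots,y_c$ be as in its proof, put $\eta_i=y_i-\lambda(y_i)$, and let $B'\subseteq B$ be generated by the $\eta_i$.

That proof shows that $\Ind_\q^{\g_m}E$ is free over $B'$ for $E$ simple. Hence every $U$-module is free over $B'$. It also shows that
\begin{equation}
\label{e:top}
\Ind_\q^{\g_m}E\,\big/\,\m_B\Ind_\q^{\g_m}E\cong\delta\otimes E,
\end{equation}
where $\delta$ is the one dimensional top degree component of $S_0(\g_m/\q)$.

Let $I\subseteq B$ be the image of the ideal in $S(\fa)=\k[\fa^*]$ of the closure of the orbit $G\cdot\lambda$. It is stable under $\ad(\g_m)$. Since $\Lie(G^e)=\g^e$ \cite[\textsection2.9]{JaNO}, the conormal space to the orbit at $\lambda$ is $\fv=\g^et^m$. The orbit is smooth, so $I$ is generated by elements $f_1,\dots,f_r\in\m_B$ whose linear parts form a basis of $\fv$, and
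$$B=\k[\eta_1,\dots,\eta_c,f_1,\dots,f_r]/(\eta_i^p,f_j^p).$$
It follows that $\bigoplus_nI^n/\m_BI^n\cong S_0(\fv)$ as $\q$-modules.

The ideal $IU$ of $U$ is nilpotent, so it kills all simple modules. On $U$-modules killed by $I$, the functor $M\mapsto M/\m_BM=\k\otimes_{B'}M$ is exact. By \eqref{e:top} it induces an isomorphism $\Theta$ from the Grothendieck group of $U$ to that of $U_\chi(\q)$.

Let $P$ be a non-zero projective $U_\zeta$-module and put $Y=P/\m_BP$. Since $P$ is free over $B$, multiplication gives isomorphisms of $\q$-modules $(I^n/\m_BI^n)\otimes Y\cong I^nP/\m_BI^nP$. Filtering $P$ by the submodules $I^nP$, we obtain
\begin{equation}
\label{e:classP}
\Theta[P]=[S_0(\g^e)\otimes Y],
\end{equation}
where $\q$ acts on $S_0(\g^e)$ through its quotient $\g^e$.\vspace{4pt}

{\it Step 2: proportionality.} We apply Lemma~\ref{L:adjoint} to $K=(G^e)^\circ$. The Lie algebra $\ft$ of a maximal torus of $K$ contains $\z$. Suppose that $h\in\ft$ centralises $\g^e$. Each non-zero eigenspace of $\ad(h)$ in $\g$ is stable under the nilpotent operator $\ad(e)$, and so meets $\g^e$ non-trivially. Hence $\ad(h)=0$. So the torus in Lemma~\ref{L:adjoint} is our $\z$.

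Put $\fd=\z\oplus t\g_m$. By \eqref{e:classP}, Lemma~\ref{L:adjoint} and the tensor identity, $\Theta[P]$ is proportional to $[\Ind_\fd^\q Y]$. As $t\g_m$ is unipotent, $U_\chi(\fd)=U_\chi(\z)\otimes U_\chi(t\g_m)$ has a unique simple module $D_\zeta$ on which $\z$ acts by $\zeta$. All composition factors of $Y$ over $\fd$ are isomorphic to $D_\zeta$. Thus $\Theta[P]$ is proportional to $[\Ind_\fd^\q D_\zeta]$, which does not depend on $P$.
\end{proof}

\begin{Remark}
For $\chi=0$ we may take $\fl=\g$ and $\psi=0$. Let $l_M$ be the sum of the multiplicities of $M$ in all restricted baby Verma modules for $\g$. The projective cover of $M$ over $U_0(\g)$ has dimension $l_M\,p^{(\dim\g-\rank\g)/2}$, so the non-zero Cartan invariants of $U_0(\g_m)$ are
$$[P(M):M']=l_M\,l_{M'}\,p^{\,m\dim\g-\rank\g+z}.$$
When $\g$ has trivial centre this is \cite[Theorem~7.9]{CT}. In general the exponent stated there needs the extra term $z$, and the number of blocks is $p^z$ rather than the $p^{(m+1)z}$ of \cite[Remark~7.7]{CT}. Both points can be seen directly when $G$ is a torus.
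\end{Remark}

\end{document}
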